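# An explicit lattice in which all monotone maps are definable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstern and Shelah proved by iterated forcing that, consistently, there is a partial order of size $\mathfrak c=\aleph_1$ all of whose monotone self-maps are first-order definable. We give a short elementary proof of a stronger statement: an explicit complete lattice of sets of rationals has size $\mathfrak c$ and has this definability property. No additional set-theoretic hypothesis is needed. This answers a question of Sauer in ZFC.

## 1. Introduction

A map $f\colon P\to P$ on a partial order is *monotone* if $x\le y$ implies $f(x)\le f(y)$. *Definable* means first-order definable, with parameters, in the structure $(P,\le)$. We write $\mathfrak c=2^{\aleph_0}$.

### Previous results

Kaiser and Sauer [4] studied lattices in which all monotone maps are polynomials. Sauer then asked whether there is an infinite partial order in which all monotone self-maps are at least definable (see [2]). Goldstern and Shelah gave a consistent positive answer.

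**Theorem A** (Goldstern–Shelah [2]). *It is consistent relative to ZFC that there is a partial order of size $\mathfrak c=\aleph_1$ all of whose monotone self-maps are definable. Moreover, this holds in any model obtained by iteratively adding $\omega_1$ Cohen reals to a model of CH.*

Their proof builds the order by $\omega_1$ generic end extensions, with bookkeeping to make every countable binary relation definable. It controls the monotone maps by an amalgamation lemma and a $\Delta$-system argument in a finite support iteration. They indicate, without details, that $\diamondsuit$ also suffices. They leave open whether Sauer's question can be answered in ZFC, or even from CH. I know of no later proof of Theorem A and no earlier answer to these questions.

In related work [3], the same authors showed in ZFC that there is no infinite lattice whose monotone operations of all arities are polynomials. They also showed that such a lattice can exist if the axiom of choice fails.

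### What is new

**Theorem B.** *There is a complete lattice $L$ of size $\mathfrak c$ all of whose monotone self-maps are definable in its order. A single formula with six parameters defines all of them.*

The proof occupies Sections 2–4. It cites no results and uses no forcing, no transfinite recursion and no axiom of choice. Theorem A follows because the models it mentions satisfy CH (Section 5).

From [2] I keep the general plan of recovering a monotone map from countably many of its values and then making those data definable. The simplification is to take the order to be a countable set together with the chain of cuts of $\mathbb Q$. This chain does both jobs. A monotone map on it is determined by countably many data, and its own elements supply enough parameters to code those data.

The first point adapts the familiar fact that $\mathbb R$ has only $\mathfrak c$ monotone self-maps, which is noted in this context in [1]. The second uses the standard coding of a countable set by the digits of a real number.

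## 2. The lattice

Enumerate $\mathbb Q$ without repetitions as $q_0,q_1,q_2,\dots$. For $n\ge1$, the *$n$-th digit* of a real $x$ is $\lfloor 10^n x\rfloor \bmod 10$. A *cut* is any downward closed subset of $\mathbb Q$, including $\emptyset$ and $\mathbb Q$. The cuts form a chain under inclusion.

Let $L$ consist of the following subsets of $\mathbb Q$, ordered by inclusion:

- **(a)** all sets with at most two elements;
- **(b)** the triples $\{q_i,q_j,q_k\}$ such that $i<j<k$ and the $(2^i3^j)$-th digit of $q_k$ is $1$;
- **(c)** all cuts.

Clearly $|L|=\mathfrak c$. An intersection of cuts is a cut, and a proper subset of a set of type (a) or (b) is of type (a). Hence $L$ is closed under arbitrary intersections. It also contains $\mathbb Q$, so it is a complete lattice.

The singletons are exactly the atoms of $L$, so they form a definable set. We identify each rational $s$ with $\{s\}$. In formulas, lower-case variables range over the atoms and upper-case variables over $L$. The following relations are first-order expressible in $(L,\subseteq)$.

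- "$s\in X$" says that the atom $s$ lies below $X$.
- "$\{s,t,u\}\in L$" says that $\exists Z\,\forall v\,\bigl(v\in Z\leftrightarrow (v=s\vee v=t\vee v=u)\bigr)$.
- "$s\le t$", in the usual order of $\mathbb Q$, says that every member of $L$ that has at least four elements and contains $t$ also contains $s$. This is correct because the members with at least four elements are exactly the nonempty cuts.

Between rationals, $\le$ and $<$ always denote the usual order.

## 3. Every binary relation on the rationals is definable

**Lemma 1.** *Every $R\subseteq\mathbb Q^2$ is definable in $(L,\subseteq)$, by a fixed formula with three parameters.*

*Proof.* First let $G$ be a graph on $\mathbb Q$, that is, a set of two-element subsets of $\mathbb Q$. Define a real number by the decimal expansion $r=0.e_1e_2e_3\ldots$, where

$$
e_n=\begin{cases}1&\text{if } n=2^i3^j \text{ for some } i<j \text{ with } \{q_i,q_j\}\in G,\\ 2&\text{otherwise.}\end{cases}
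$$

Let $C=\{q\in\mathbb Q:q<r\}\in L$. We claim that, for distinct rationals $s,t$,

$$
\{s,t\}\in G\iff \exists a\in C\ \forall u\in C\ \bigl(a<u\rightarrow\{s,t,u\}\in L\bigr). \tag{1}
$$

Write $\{s,t\}=\{q_i,q_j\}$ with $i<j$, and put $n=2^i3^j$. Choose a rational $b$ with $0.e_1\ldots e_n<b<r$ such that the interval $(b,r)$ contains none of $q_0,\dots,q_j$. Every rational $u\in(b,r)$ equals $q_k$ for some $k>j$ and has $n$-th digit $e_n$. So, by (b), every such $u$ satisfies

$$
\{s,t,u\}\in L\iff e_n=1\iff\{s,t\}\in G .
$$

If $\{s,t\}\in G$, then $a=b$ witnesses the right side of (1). If $\{s,t\}\notin G$, then no $a\in C$ is a witness, as any rational $u$ with $\max(a,b)<u<r$ shows. This proves (1), so every graph is definable from one parameter.

Now let $R\subseteq \mathbb Q^2$, and consider the three graphs

$$
\begin{aligned}
G_1&=\{\{s,t\}: s<t,\ R(s,t)\},\\
G_2&=\{\{s,t\}: t<s,\ R(s,t)\},\\
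G_3&=\{\{s,s+1\}: R(s,s)\}.
\end{aligned}
$$

Then $R(s,t)$ is equivalent to

$$
\bigl(s<t\wedge\{s,t\}\in G_1\bigr)\ \vee\ \bigl(t<s\wedge\{s,t\}\in G_2\bigr)\ \vee\ \bigl(s=t\wedge\exists v\,(s<v\wedge\{s,v\}\in G_3)\bigr).
$$

Applying (1) to each of the three graphs gives the required formula. ∎

## 4. Every monotone map is definable

**Lemma 2.** *For every monotone $f\colon L\to L$ there is a countably infinite $D\subseteq L$ such that*

$$
f(X)=\bigcup\{f(Y):Y\in D,\ Y\subseteq X\}\qquad\text{for all }X\in L. \tag{2}
$$

*Proof.* Let $D$ consist of

- the finite members of $L$;
- the cuts $I_q=\{s\in\mathbb Q:s\le q\}$, for $q\in\mathbb Q$;
- for each $p\in\mathbb Q$, the least cut $Y$ with $p\in f(Y)$, if there is a least one.

This set is countably infinite. The inclusion $\supseteq$ in (2) holds by monotonicity.

Conversely, let $p\in f(X)$. We need $Y\in D$ with $Y\subseteq X$ and $p\in f(Y)$. If $X\in D$, take $Y=X$. Otherwise $X$ is a cut, and it is not the least cut whose image contains $p$. Since the cuts form a chain, there is a cut $Z\subsetneq X$ with $p\in f(Z)$. Pick $q\in X\setminus Z$. Then $Z\subseteq I_q\subseteq X$, so $p\in f(I_q)$ and we can take $Y=I_q$. ∎

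**Proof of Theorem B.** Let $f\colon L\to L$ be monotone. Index the set $D$ of Lemma 2 by the rationals, say $D=\{Y_t:t\in\mathbb Q\}$. By Lemma 1, each of the relations

$$
A=\{(s,t): s\in Y_t\},\qquad B=\{(p,t): p\in f(Y_t)\}
$$

is definable by a fixed formula with three parameters. By (2), for all $X,W\in L$,

$$
f(X)=W\iff\forall p\,\Bigl[\,p\in W\leftrightarrow\exists t\,\Bigl(B(p,t)\wedge\forall s\,\bigl(A(s,t)\rightarrow s\in X\bigr)\Bigr)\Bigr].
$$

This is a first-order definition of $f$ in $(L,\subseteq)$, and only its six parameters depend on $f$. ∎

## 5. The Goldstern–Shelah theorem

**Proof of Theorem A.** By Theorem B, every model of ZFC + CH contains a partial order of size $\mathfrak c=\aleph_1$ all of whose monotone self-maps are definable, namely the lattice $L$ of that model. By Gödel's theorem, CH is consistent relative to ZFC [5, Ch. VI]. This gives the first assertion.

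For the second, recall the standard fact that adding $\omega_1$ Cohen reals preserves CH [5, Ch. VII, §5]. Indeed, the iteration (with finite supports, as in [2]) is ccc and has a dense subset of size $\aleph_1$. Over a model of CH, this dense subset has only $\aleph_1^{\aleph_0}=\aleph_1$ nice names for subsets of $\omega$. So CH holds in the extension, and the previous paragraph applies there. ∎

### The size is optimal

The following consequence is not needed for the proofs above. It shows that CH is exactly the hypothesis required for an example of size $\aleph_1$.

**Corollary** (ZFC). *The least size of an infinite partial order all of whose monotone self-maps are definable is $\mathfrak c$. In particular, there is one of size $\aleph_1$ if and only if CH holds.*

*Proof.* An infinite partial order $P$ has at most $|P|$ definable self-maps. By Theorem B, it therefore suffices to show that $P$ has at least $\mathfrak c$ monotone self-maps. This is observed in [2], and we include a proof. By Ramsey's theorem, after reversing the order if necessary, $P$ contains distinct elements $c_0,c_1,\dots$ that form either an antichain or an increasing sequence.

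Suppose they form an antichain. If $P$ itself is an antichain, every self-map is monotone. Otherwise fix $a<b$ in $P$. For $S\subseteq\omega$, send $x$ to $b$ if $x\ge c_n$ for some $n\in S$, and to $a$ otherwise. These maps are monotone and pairwise distinct.

Suppose they form an increasing sequence, and let $h\colon\omega\to\omega$ be strictly increasing with $h(0)=0$. Send every upper bound of the sequence to itself. Send any other $x$ to $c_{h(n)}$, where $n$ is least with $c_n\not\le x$. This map is monotone and sends $c_n$ to $c_{h(n+1)}$, so the $\mathfrak c$ choices of $h$ give distinct maps. ∎

## References

[1] M. Goldstern, *Lattices, interpolation, and set theory*, arXiv:math/0004047 (2000).

[2] M. Goldstern and S. Shelah, *A partial order where all monotone maps are definable*, Fund. Math. **152** (1997), 255–265. arXiv:math/9707202.

[3] M. Goldstern and S. Shelah, *There are no infinite order polynomially complete lattices after all*, Algebra Universalis **42** (1999), 49–57. arXiv:math/9810050.

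[4] H. K. Kaiser and N. Sauer, *On order polynomially complete lattices*, Algebra Universalis **30** (1993), 171–176.

[5] K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.
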